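\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\us}{\mathbb{S}^2}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the refined asymptotics of steady Navier--Stokes
flows near small Landau solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jia and \v{S}ver\'ak recently determined the terms that follow the Landau
solution in the expansion at infinity of a small steady Navier--Stokes flow in
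a 3d exterior domain. We give a short, self-contained proof of their theorem.
Neumann series in weighted $L^\infty$ spaces reduce the problem to an
$8\times8$ matrix. Symmetry diagonalizes this matrix, and one Green identity
gives its two nonzero eigenvalues to second order. The proof also shows that
the decay exponents are real, so that the expansion contains no oscillating
terms. This point had been left open.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $u$ and $p$ be the velocity and pressure of a smooth steady viscous flow
outside the unit ball of $\R^3$:
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\qquad\text{for }|x|>1.
\end{equation}
We are interested in flows that tend to zero at infinity and carry no net flux,
\begin{equation}\label{flux}
\int_{|x|=R}u\cdot n\,d\sigma=0\qquad\text{for }R>1.
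\end{equation}

The existence theory goes back to Leray \cite{Leray}, and for small data Finn
\cite{Finn} constructed solutions with $u=O(1/|x|)$; see \cite{Galdi} for an
account of the subject. At this rate of decay the nonlinear term is as large as
the viscous one, and the Stokes system does not give the leading behavior
\cite{DG}. Nazarov and Pileckas \cite{NP} showed that small solutions are
asymptotically homogeneous of degree $-1$. \v{S}ver\'ak \cite{Sverak} showed
that the only smooth solutions in $\R^3\setminus\{0\}$ with this homogeneity
are those of Landau \cite{Landau}.

The Landau solution $U^b,P^b$ with force $b\in\R^3$ satisfies
\begin{equation}\label{LandauEq}
-\Delta U^b+\dv(U^b\otimes U^b)+\nabla P^b=b\,\delta(x),\qquad \dv U^b=0
\end{equation}
as an identity of distributions in $\R^3$. If $b=|b|e_3$, $r=|x|$ and
$\cos\theta=x_3/r$, then
\begin{equation}\label{Landau}
U^b=\frac2r\Big[\frac{1-\eps^2}{(1-\eps\cos\theta)^2}-1\Big]e_r
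-\frac{2\eps\sin\theta}{r(1-\eps\cos\theta)}\,e_\theta,\qquad
P^b=\frac{4\eps(\cos\theta-\eps)}{r^2(1-\eps\cos\theta)^2},
\end{equation}
where $\eps\in[0,1)$ is determined by
\begin{equation}\label{beps}
|b|=16\pi\Big[\frac1\eps+\frac1{2\eps^2}\log\frac{1-\eps}{1+\eps}
+\frac{4\eps}{3(1-\eps^2)}\Big].
\end{equation}
The right-hand side is increasing and equals $16\pi\eps+O(\eps^3)$ for small
$\eps$. See \cite[\S23]{LL} for these formulae. To a solution of \eqref{NS} we
attach the force
\begin{equation}\label{force}
b:=\int_{|x|=R}T(u,p)\,n\,d\sigma,\qquad
T(u,p):=-(\nabla u+\nabla u^T)+u\otimes u+pI.
\end{equation}
It does not depend on $R>1$, since $\dv T(u,p)=0$.

Korolev and \v{S}ver\'ak \cite{KS} proved that $u=U^b+O(|x|^{-\gamma})$ for
any given $\gamma<2$ if $\sup|x||u|$ is small enough, and they conjectured that
one can take $\gamma=2$. Jia and \v{S}ver\'ak \cite{JS} proved the conjecture
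and identified all terms of order close to $|x|^{-2}$. We reprove their result
in the following form.

\begin{theorem}\label{main}
There are absolute constants $\delta_0\in(0,1)$ and $C$ with the following
property. Let $u,p$ be a smooth solution of \eqref{NS}--\eqref{flux} with
\begin{equation}\label{small}
\kappa:=\sup_{|x|>1}|x|\,|u(x)|\le\delta_0,
\end{equation}
and define $b$ and $\eps$ by \eqref{force} and \eqref{beps}.

\medskip\noindent
(I) There are subspaces $E_b^1,E_b^2,E_b^3$ of $C^\infty(\us,\R^3)$, of
dimensions $4,2,2$ and depending only on $b$, whose sum
$E_b=E_b^1\oplus E_b^2\oplus E_b^3$ is direct.

\medskip\noindent
(II) There are $\Phi_j\in E_b^j$, with $|\Phi_j|\le C\kappa$, such that for
$|x|>1$
\begin{equation}\label{expansion}
\bigg|u(x)-U^b(x)-\frac{\Phi_1(x/|x|)}{|x|^2}
-\frac{\Phi_2(x/|x|)}{|x|^{1+\alpha_2}}
-\frac{\Phi_3(x/|x|)}{|x|^{1+\alpha_3}}\bigg|\le\frac{C\kappa}{|x|^{5/2}}.
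\end{equation}
The exponents are real, depend only on $b$, and satisfy
\begin{equation}\label{exponents}
\alpha_2=1+\frac1{15}\eps^2+O(\eps^3),\qquad
\alpha_3=1+\frac4{15}\eps^2+O(\eps^3).
\end{equation}
In particular, $|u(x)-U^b(x)|\le C\kappa|x|^{-2}$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item In \cite[Theorem 1.1]{JS} the profiles $\Phi_j$, $j=2,3$, are replaced by
\[
\cos(\beta_j\log|x|)\,\Phi_{j,1}+\sin(\beta_j\log|x|)\,\Phi_{j,2},
\qquad \Phi_{j,1},\Phi_{j,2}\in E_b^j,\quad\beta_j=O(\eps^3).
\]
Theorem \ref{main} is that statement with $\beta_2=\beta_3=0$. The vanishing of
the $\beta_j$ was observed numerically in \cite{JS}, where its proof is listed
as open.
\item The exponent $5/2$ can be replaced by any $a\in(2,3)$, with $\delta_0$
and $C$ depending on $a$. It suffices to replace the pair $7/4$, $5/2$ by
$(a+1)/2$, $a$ in what follows.
\end{enumerate}
\end{remark}

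The proof in \cite{JS} treats \eqref{NS} as an evolution equation in $\log r$
for six functions on the sphere. Its generator is not self-adjoint. The
argument uses the full spectral decomposition of the Stokes part, resolvent and
semigroup bounds, an explicit solution of the swirl equation, and a second
order perturbation calculation in the unperturbed eigenbasis.

Here we stay in $\R^3$ and proceed in three steps. First, subtracting one
Taylor term from the Stokes kernel makes it bounded on a space of fields that
may be as large as $|x|^{-5/2}$ near the origin and $|x|^{-7/4}$ near infinity.
This space contains the Stokes flow of a force dipole $A$, a traceless
$3\times3$ matrix. A Neumann series corrects that flow to a solution $h_A$ of
the equation linearized at $U^b$, and we show that
$u=U^b+h_A+O(|x|^{-5/2})$ for some $A$.

Second, dilations preserve the family $\{h_A\}$. Their generator sends $A$ to
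the traceless part of $\int_{\us}(U^b\otimes h_A+h_A\otimes U^b)\,d\sigma$.
This is always a \emph{symmetric} matrix, and for that reason the symmetries of
the problem are enough to diagonalize the generator over $\R$.

Third, we obtain \eqref{exponents} by pairing $h_A$ with an explicit
approximate solution of the adjoint equation. No correction to the
eigenfunctions has to be computed.

Several ingredients are borrowed. From \cite{JS} we take the idea that the
terms in \eqref{expansion} are homogeneous solutions of the linearized
equation, and the use of rotations, reflections and the fields $\partial_jU^b$
to sort them. The cutoff and the weighted estimate in Section \ref{sec:eq} are
a version of the argument of \cite{KS}. Subtracting Taylor terms from a kernel,
and comparing solutions in two weighted spaces, are classical devices
\cite{Kondratev,McOwen}. The Green identity is a form of the Lorentz reciprocal
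theorem \cite{MS}. We also mention that the link between terms of order
$|x|^{-2}$ and angular momentum is familiar in the theory of submerged jets
\cite{GZ,MY}.

\subsection{Notations}
When $b\ne0$ we choose coordinates in which $b=|b|e_3$. We write $U=U^b$,
$P=P^b$ and
\[
Bw:=U\otimes w+w\otimes U,\qquad\text{where}\quad (v\otimes w)_{jk}=v_jw_k.
\]
Repeated indices are summed, and $(\dv F)_j=\partial_kF_{jk}$. The eight
dimensional space of real traceless $3\times3$ matrices is denoted by $\M$, and
$A^\circ\in\M$ is the traceless part of a matrix $A$. We use the Banach spaces
$X_a$ and $Y$ of fields on $\R^3$ with norms
\[
\|w\|_a:=\big\||x|^aw\big\|_{L^\infty},\qquad
\|w\|_Y:=\big\|\min(|x|^{7/4},|x|^{5/2})\,w\big\|_{L^\infty}.
\]
Thus $X_a\subset Y$ for $7/4\le a\le5/2$. The numbers $\kappa$ and $\eps$ are
always assumed to be smaller than a suitable absolute constant, and the
constants in $\lesssim$ and $O(\cdot)$ do not depend on $u$ or $\eps$. By
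\eqref{Landau},
\begin{equation}\label{Uexp}
U=\eps U_1+\eps^2U_2+O(\eps^3/r),\qquad
U_1=2\Big(\frac{e_3}{r}+\frac{x_3\,x}{r^3}\Big),
\end{equation}
and this expansion can be differentiated in $x$. In particular
$|Bw|\lesssim\eps|w|/r$.

\section{Main equations}\label{sec:eq}

We need two standard facts about the Stokes system
\begin{equation}\label{Stokes}
-\Delta w+\nabla q+\dv F=0,\qquad\dv w=0,
\end{equation}
understood in the sense of distributions. The first is Liouville's theorem: a
solution in $\R^3$ with $F=0$ is biharmonic, so it vanishes if it tends to zero
at infinity. The second is the interior estimate
\begin{equation}\label{interior}
\|w\|_{W^{k+1,4}(\mathcal O')}\le C(k,\mathcal O,\mathcal O')
\big(\|F\|_{W^{k,4}(\mathcal O)}+\|w\|_{L^\infty(\mathcal O)}\big),
\qquad k\ge0,
\end{equation}
for solutions in a bounded open set $\mathcal O\Supset\mathcal O'$; see
\cite{ST} or \cite[Section 2]{KS}. Recall that, locally, $W^{k,4}$ is an
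algebra contained in $C^{k-1}$ when $k\ge1$.

Let $G$ be the Stokes fundamental solution, and let $K(x)$ be the linear map
from matrices to vectors given by its gradient:
\[
G_{ij}(x)=\frac1{8\pi}\Big(\frac{\delta_{ij}}{r}+\frac{x_ix_j}{r^3}\Big),
\qquad (K(x)A)_i:=-\partial_kG_{ij}(x)A_{jk}.
\]
The field $KA$ is homogeneous of degree $-2$ and solves \eqref{Stokes} with
$F=A\,\delta(x)$. Differentiation gives $KI=0$, so that $KA=KA^\circ$, and
\begin{equation}\label{dipole}
8\pi K(x)A=\frac{(A-A^T)x}{r^3}+\frac{3(x\cdot Ax)\,x}{r^5}
\qquad\text{for }A\in\M.
\end{equation}
The first term is tangential and the second is radial. Hence the map
$A\mapsto KA|_{\us}$ is injective on $\M$.

For $0\le\rho\le\infty$ define
\[
\K_\rho F(x):=\int_{\R^3}\big[K(x-y)-\mathbf 1_{|y|<\rho}K(x)\big]F(y)\,dy.
\]
Changing $\rho$ only adds a dipole: whenever the integrals converge absolutely,
\begin{equation}\label{change}
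\K_\rho F=\K_\lambda F+K\int_\rho^\lambda\!\!\int_{|y|=s}F\,d\sigma\,ds.
\end{equation}

\begin{lemma}\label{kernel}
We have the bounds
\begin{align}
\|\K_0F\|_a&\le C_a\|F\|_{a+1}\qquad\text{for }0<a<2,\label{K0}\\
\|\K_\infty F\|_a&\le C_a\|F\|_{a+1}\qquad\text{for }2<a<3,\label{Kinf}\\
\|\K_1F\|_Y&\lesssim\big\||x|F\big\|_Y.\label{K1}
\end{align}
In each case $w=\K_\rho F$ solves \eqref{Stokes} in $\R^3\setminus\{0\}$ for
some $q$. In the first case it does so in all of $\R^3$.
\end{lemma}

\begin{proof}
The integrals
\[
\int\frac{|K(x-y)|}{|y|^{a+1}}\,dy\quad(0<a<2),\qquad
\int\frac{|K(x-y)-K(x)|}{|y|^{a+1}}\,dy\quad(2<a<3)
\]
are homogeneous of degree $-a$ in $x$. They are bounded on $|x|=1$, since the
second numerator is $O(|y|)$ near $y=0$. This proves \eqref{K0} and
\eqref{Kinf}. Then \eqref{K1} follows from
$\K_1F=\K_\infty(\mathbf 1_{|y|<1}F)+\K_0(\mathbf 1_{|y|>1}F)$, with $a=5/2$
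for the first term and $a=7/4$ for the second. The equations follow from those
for $KA$ by Fubini's theorem, which applies because $|x|^{-a}$ is locally
integrable.
\end{proof}

Fix a smooth function $\chi$ with $\chi=0$ for $|x|\le2$ and $\chi=1$ for
$|x|\ge3$. The next proposition is the only place where the nonlinear equation
is used.

\begin{proposition}\label{cutoff}
Let $u,p$ solve \eqref{NS}--\eqref{flux} with $\kappa$ small. Then
$\eps\lesssim\kappa$, the field $v:=\chi(u-U)$ belongs to $X_{7/4}$, and there
are a matrix $A_0$ and a field $R$ such that
\begin{equation}\label{maineq}
v=\K_1Bv+KA_0+R,\qquad |A_0|+\|R\|_{5/2}\lesssim\kappa.
\end{equation}
\end{proposition}

\begin{proof}
Apply \eqref{interior} with $F=u\otimes u$ and $k=0,1,2$, and then read
$\nabla p$ from \eqref{NS}. After adding a constant to $p$, which does not
change $b$, we get $\|u\|_{C^2}+\|p\|_{C^1}\lesssim\kappa$ on $2\le|x|\le3$.
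Therefore $|b|\lesssim\kappa$ and $\eps\lesssim\kappa$.

Extend $u$ by zero to the unit ball, and set
\[
f:=\dv\big[-(\nabla v+\nabla v^T)+u\otimes v+v\otimes U+\chi(p-P)I\big],
\qquad g:=\dv v.
\]
For $|x|\ge3$ the bracket equals $T(u,p)-T(U,P)$. Thus $f$ and $g$ are
supported in $2\le|x|\le3$, and $|f|+|g|\lesssim\kappa$. The divergence
theorem, together with \eqref{flux}, \eqref{LandauEq} and \eqref{force}, gives
$\int f=b-b=0$ and $\int g=0$. The field
\[
v_0:=G*f+\frac{x}{4\pi|x|^3}*g
\]
is $O(\kappa)$ everywhere. By Taylor's formula it equals
$K(x)\int f\otimes y\,dy+O(\kappa|x|^{-3})$ for $|x|\ge4$. Hence
\begin{equation}\label{v0}
\|v_0\|_1+\|v_0\|_{7/4}+\Big\|v_0-K\!\int f\otimes y\,dy\Big\|_{5/2}
\lesssim\kappa.
\end{equation}

Let $\Lambda w:=\K_0(u\otimes w+w\otimes U)$. By \eqref{K0}, $\Lambda$ has norm
$O(\kappa)$ both on $X_1$ and on $X_{7/4}$. The field $v-v_0-\Lambda v$ lies in
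$X_1$ and solves \eqref{Stokes} in $\R^3$ with $F=0$, so it vanishes. It
follows that $v=\sum_{n\ge0}\Lambda^nv_0$ in $X_1$. The series converges in
$X_{7/4}$ as well, and so $\|v\|_{7/4}\lesssim\kappa$.

Now put $F:=(u-U)\otimes v$, so that $v=v_0+\K_0Bv+\K_0F$. Since $F=0$ for
$|x|\le2$ and $F=v\otimes v$ for $|x|\ge3$, we have
$\|F\|_{7/2}+\|F\|_{L^1}\lesssim\kappa^2$. By \eqref{change},
$\K_0Bv=\K_1Bv$ and $\K_0F=\K_\infty F+K\int F$. This gives \eqref{maineq} with
\[
A_0=\int(f\otimes y+F)\,dy,\qquad R=v_0-K\!\int f\otimes y\,dy+\K_\infty F,
\]
and the bound on $R$ follows from \eqref{v0} and \eqref{Kinf}.
\end{proof}

\section{The linearized equation and proof of Theorem \ref{main}}

By \eqref{K1}, the operator $\K_1B$ has norm $O(\eps)$ on $Y$. For $A\in\M$ we
have $KA\in Y$, so there is a unique $h_A\in Y$ with
\begin{equation}\label{hA}
h_A=\K_1Bh_A+KA.
\end{equation}
It depends linearly on $A$, and $\|h_A-KA\|_Y\lesssim\eps|A|$. By Lemma
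\ref{kernel}, $h=h_A$ solves the linearized equation
\begin{equation}\label{lin}
-\Delta h+\nabla q+\dv Bh=0,\qquad\dv h=0\qquad\text{in }\R^3\setminus\{0\}.
\end{equation}
Repeated use of \eqref{interior}, first for $h_A$ and then for $h_A-KA$, shows
that $h_A$ is smooth away from the origin and that
\begin{equation}\label{close}
\|h_A-KA\|_{C^2(1/2\le|x|\le2)}\lesssim\eps|A|.
\end{equation}
Since $A\mapsto KA|_{\us}$ is injective, it follows that
\begin{equation}\label{norms}
|A|\lesssim\|h_A\|_{L^\infty(\us)}\lesssim|A|.
\end{equation}

The fields $h_A$ describe every small solution up to the required error.

\begin{proposition}\label{approx}
There is $\delta_1>0$ such that for every solution of \eqref{NS}--\eqref{flux}
with $\kappa\le\delta_1$ one can find $A\in\M$ with $|A|\lesssim\kappa$ and
\[
|u(x)-U(x)-h_A(x)|\lesssim\kappa|x|^{-5/2}\qquad\text{for }|x|>1.
\]
\end{proposition}

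\begin{proof}
Take $v,A_0,R$ from Proposition \ref{cutoff}. By \eqref{Kinf}, $\K_\infty B$
has norm $O(\eps)$ on $X_{5/2}$, so the equation $z=\K_\infty Bz+R$ has a
solution with $\|z\|_{5/2}\lesssim\kappa$. Subtracting this equation from
\eqref{maineq} and using \eqref{change}, we find
\[
v-z=\K_1B(v-z)+KA,\qquad A:=\Big(A_0+\int_{|y|>1}Bz\,dy\Big)^\circ.
\]
Here $|A|\lesssim\kappa$. As $v-z\in Y$, uniqueness in \eqref{hA} gives
$v=h_A+z$. Finally, $u-U-v$ vanishes for $|x|\ge3$ and is $O(\kappa)$ for
$1<|x|<3$.
\end{proof}

The dependence of $h_A$ on $|x|$ is governed by the linear map $N:\M\to\M$,
\begin{equation}\label{N}
NA:=-\int_{\us}(U\otimes h_A+h_A\otimes U)^\circ\,d\sigma,
\end{equation}
whose norm is $O(\eps)$. We write $\lambda^{-N}=\exp(-N\log\lambda)$.

\begin{proposition}\label{dilation}
For $A\in\M$ and $\lambda>0$ we have
\begin{equation}\label{scaling}
\lambda^2h_A(\lambda x)=h_{\lambda^{-N}A}(x).
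\end{equation}
In particular, if $NA=\mu A$, then $h_A$ is homogeneous of degree $-2-\mu$.
\end{proposition}

\begin{proof}
By \eqref{change}, equation \eqref{hA} can be written as
\begin{equation}\label{Alambda}
h_A=\K_\lambda Bh_A+KA(\lambda),\qquad
A(\lambda):=A+\int_1^\lambda\!\!\int_{|y|=s}(Bh_A)^\circ\,d\sigma\,ds.
\end{equation}
Let $\tilde h(x):=\lambda^2h_A(\lambda x)$, which is again in $Y$. The
homogeneity of $U$ gives $B\tilde h(y)=\lambda^3(Bh_A)(\lambda y)$, and that of
$K$ then gives $\K_1B\tilde h(x)=\lambda^2(\K_\lambda Bh_A)(\lambda x)$. So
\eqref{Alambda} says that $\tilde h=\K_1B\tilde h+KA(\lambda)$, that is,
$\tilde h=h_{A(\lambda)}$. Consequently
\[
\lambda A'(\lambda)=\lambda\int_{|y|=\lambda}(Bh_A)^\circ\,d\sigma
=\int_{\us}(B\tilde h)^\circ\,d\sigma=-NA(\lambda).
\]
Since $A(1)=A$, we conclude that $A(\lambda)=\lambda^{-N}A$.
\end{proof}

What we need to know about $N$ is contained in the next statement, which is
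proved in Sections \ref{sec:sym} and \ref{sec:comp}.

\begin{proposition}\label{spectrum}
For small $\eps\ge0$ there is a decomposition $\M=\M^1\oplus\M^2\oplus\M^3$
into subspaces of dimensions $4,2,2$, with projections bounded uniformly in
$\eps$, on which $N$ acts as multiplication by $0,\mu_1,\mu_2$ respectively.
The numbers $\mu_m$ are real, and
\begin{equation}\label{mu}
\mu_m=\frac{m^2}{15}\eps^2+O(\eps^3),\qquad m=1,2.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\eps\lesssim\kappa$, we can choose $\delta_0\le\delta_1$ so small that
Proposition \ref{spectrum} applies. Set
\[
E_b^j:=\big\{h_A|_{\us}:A\in\M^j\big\},\qquad
\alpha_2:=1+\mu_1,\qquad\alpha_3:=1+\mu_2.
\]
For $b\ne0$ the eigenvalues $0<\mu_1<\mu_2$ are distinct, and the $\M^j$ are
the eigenspaces of $N$. As $h_A$ and $N$ are defined in terms of $U^b$ alone,
these objects depend only on $b$ and not on the coordinates. For $b=0$ we fix
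one decomposition. By \eqref{norms}, the spaces $E_b^j$ have the stated
dimensions and their sum is direct. This proves (I).

Split the matrix of Proposition \ref{approx} as $A=A^1+A^2+A^3$ with
$A^j\in\M^j$, and let $\Phi_j:=h_{A^j}|_{\us}$. Then $|\Phi_j|\lesssim\kappa$.
By Proposition \ref{dilation}, the three fields $h_{A^j}$ are homogeneous of
degrees $-2$, $-1-\alpha_2$ and $-1-\alpha_3$. This gives \eqref{expansion},
and \eqref{exponents} is \eqref{mu}. The last assertion holds because
$\alpha_2,\alpha_3\ge1$.
\end{proof}

\section{Computation of the eigenvalues (I): symmetries}\label{sec:sym}

In this section we prove all of Proposition \ref{spectrum} except \eqref{mu}.

\subsection{Reflections and rotations}
An orthogonal matrix $Q$ with $Qe_3=e_3$ acts on vector fields by
$w\mapsto Qw(Q^T\cdot)$ and on matrices by $A\mapsto QAQ^T$. This action fixes
$U$, commutes with $\K_1B$, and sends $KA$ to $K(QAQ^T)$. It therefore sends
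$h_A$ to $h_{QAQ^T}$, and so it commutes with $N$. Moreover, \eqref{N} shows
that $NA$ is symmetric for every $A\in\M$.

Let $S_1$ and $S_2$ be the symmetric matrices of the quadratic forms $x_1x_3$
and $x_1x_2$, and consider the reflections $x_1\mapsto-x_1$ and
$x_2\mapsto-x_2$. Up to a factor, $S_1$ is the only symmetric matrix that is
odd under the first and even under the second, and $S_2$ is the only one that
is odd under both. Hence
\begin{equation}\label{eigen}
NS_m=\mu_mS_m\qquad\text{with }\mu_m\in\R,\quad\mu_m=O(\eps),\quad m=1,2.
\end{equation}
Rotating about the $x_3$-axis, we see that $N=\mu_1$ on $\M^2$ and $N=\mu_2$ on
$\M^3$. Here, identifying symmetric matrices with quadratic forms,
\[
\M^2:=\operatorname{span}\{x_1x_3,\ x_2x_3\},\qquad
\M^3:=\operatorname{span}\{x_1x_2,\ x_1^2-x_2^2\}.
\]

The matrix $\Omega:=e_1\otimes e_2-e_2\otimes e_1$ is also odd under both
reflections, so $N\Omega$ is a multiple of $S_2$. The rotation by $\pi/2$ fixes
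$\Omega$ and changes the sign of $S_2$. Therefore $N\Omega=0$.

\subsection{Translations}
We claim that there are $A_1,A_2,A_3\in\M$ with
\begin{equation}\label{Aj}
NA_j=0,\qquad A_j=(e_3\otimes e_j)^\circ+O(\eps).
\end{equation}
If $\eps=0$, then $N=0$ and this is clear. Let $\eps>0$. The translate
$U(x+e_j/2)$ solves \eqref{NS}--\eqref{flux} with the same force $b$, because
its singularity lies inside the unit ball. It has $\kappa\lesssim\eps$, so
Proposition \ref{approx} applies when $\eps$ is small. Together with Taylor's
formula it gives $A\in\M$ such that
\[
h_A(x)=\tfrac12\partial_jU(x)+O(|x|^{-5/2})\qquad\text{for }|x|>1.
\]
Since $\partial_jU$ is homogeneous of degree $-2$, \eqref{scaling} shows that
$h_{\lambda^{-N}A}\to\frac12\partial_jU$ uniformly on $\us$ as
$\lambda\to\infty$. By \eqref{norms}, $\lambda^{-N}A$ converges to some
$A_\infty\in\M$. This limit is fixed by $\tau^{-N}$ for every $\tau>0$, so
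$NA_\infty=0$. Let $A_j:=-A_\infty/(8\pi\eps)$. As $U_1=16\pi Ge_3$, we have on
$\us$
\[
h_{A_j}=-\frac{\partial_jU}{16\pi\eps}=K(e_3\otimes e_j)+O(\eps).
\]
Now \eqref{Aj} follows from \eqref{close} and \eqref{norms}.

Put $\M^1:=\operatorname{span}\{A_1,A_2,A_3,\Omega\}$. The matrices
$e_3\otimes e_1$, $e_3\otimes e_2$, $(e_3\otimes e_3)^\circ$ and $\Omega$,
together with the bases of $\M^2$ and $\M^3$ above, form a basis of $\M$. A
perturbation of size $O(\eps)$ leaves it a basis, with uniformly bounded dual
basis. Thus $\M=\M^1\oplus\M^2\oplus\M^3$, with the required dimensions and
bounds.

\section{Computation of the eigenvalues (II): the modes $m=1$ and $m=2$}
\label{sec:comp}

It remains to prove \eqref{mu}. Fix $m\in\{1,2\}$ and write
\[
S=S_m,\qquad\mu=\mu_m,\qquad H(x)=x\cdot Sx,\qquad h=\frac{8\pi}3h_S.
\]
Thus $H$ is $x_1x_3$ or $x_1x_2$. We denote the average over $\us$ by
$\langle\cdot\rangle$, and recall that
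\begin{equation}\label{moments}
\av{x_1^2}=\frac13,\qquad\av{x_1^2x_3^2}=\av{H^2}=\frac1{15},\qquad
\av{x_1^2x_3^4}=\frac1{35},\qquad\av{x_1^2x_2^2x_3^2}=\frac1{105}.
\end{equation}

\subsection{A Green identity}
The field $h$ solves \eqref{lin} and is homogeneous of degree $-2-\mu$. So
$\nabla q$ is homogeneous of degree $-4-\mu$, and after adding a constant we
have $q=-x\cdot\nabla q/(3+\mu)$, which is homogeneous of degree $-3-\mu$. By
\eqref{dipole} and \eqref{close}, $h=xH/r^5+O(\eps)$ in $C^2$ near $\us$. Since
$H/r^5$ is harmonic, \eqref{lin} gives $\nabla q=2\nabla(H/r^5)+O(\eps)$ there.
Hence
\begin{equation}\label{leading}
h=Hx+O(\eps),\qquad q=2H+O(\eps)\qquad\text{on }\us.
\end{equation}

Let $\psi$ be a divergence free field and $\Pi$ a function, both smooth in
$\R^3\setminus\{0\}$, and homogeneous of degrees $1$ and $0$ respectively.
Define
\begin{align*}
J_k&:=h\cdot\partial_k\psi-\psi\cdot\partial_kh+q\psi_k-\Pi h_k
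+(Bh)_{jk}\psi_j,\\
Z&:=\Delta\psi-\nabla\Pi+(\nabla\psi+\nabla\psi^T)U.
\end{align*}
Equation \eqref{lin} gives $\dv J=h\cdot Z$. The field $J$ is homogeneous of
degree $-2-\mu$, so its flux through the sphere of radius $r$ is
$4\pi r^{-\mu}\langle J\cdot x\rangle$. Differentiating at $r=1$ and using the
divergence theorem, we obtain
\begin{equation}\label{Green}
-\mu\av{J\cdot x}=\av{h\cdot Z}.
\end{equation}

\subsection{Choice of the test field}
We correct $\psi=Sx$ so that $Z$ vanishes to first order in $\eps$. Let
\[
W:=S\Big(\frac{x_3\,x}{r}-3re_3\Big),\qquad
\eta:=\frac{x_3H}{6r}-\frac r3\,\partial_3H.
\]
If $g$ is homogeneous of degree $n$, then
$\Delta(r^ag)=r^a\Delta g+a(a+2n+1)r^{a-2}g$. Using this,
$\operatorname{tr}S=0$ and $2Sx=\nabla H$, we find
\[
\Delta W=-4S\Big(\frac{e_3}r+\frac{x_3\,x}{r^3}\Big)=-2SU_1,\qquad
\dv W=\Delta\eta=-\frac{\partial_3H}{r}-\frac{x_3H}{r^3}.
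\]
We take
\[
\psi:=Sx+\eps(W-\nabla\eta),\qquad\Pi:=-\eps\Delta\eta.
\]
Then $\dv\psi=0$, and by \eqref{Uexp}
\begin{equation}\label{Z}
Z=-2\eps SU_1+(\nabla\psi+\nabla\psi^T)U=O(\eps^2)\qquad\text{on }\us.
\end{equation}

For the left side of \eqref{Green}, homogeneity and \eqref{leading} give
\[
J\cdot x=(3+\mu)\,h\cdot\psi+q\,\psi\cdot x+O(\eps)=5H^2+O(\eps)
\qquad\text{on }\us.
\]
For the right side, \eqref{leading} and \eqref{Z} give
$h\cdot Z=H\,x\cdot Z+O(\eps^3)$, so only the radial component of $Z$ matters.
Since $(x\cdot\nabla)\psi=\psi$, we have
$(\nabla\psi+\nabla\psi^T)x=\nabla(x\cdot\psi)$. Here
\[
x\cdot\psi=H+\eps H_1,\qquad
H_1:=x\cdot W-2\eta=\frac{2x_3H}{3r}-\frac56\,r\,\partial_3H.
\]
Therefore $x\cdot Z=\eps^2(U_2\cdot\nabla H+U_1\cdot\nabla H_1)+O(\eps^3)$ on
$\us$. As $5\langle H^2\rangle=1/3$, the identity \eqref{Green} becomes
\begin{equation}\label{muI}
\mu=-3\eps^2\,\mathcal I+O(\eps^3),\qquad
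\mathcal I:=\av{H\,(U_2\cdot\nabla H+U_1\cdot\nabla H_1)}.
\end{equation}

\subsection{Evaluation of the integral}
On $\us$ let $t:=x_3=\cos\theta$ and
$D:=-\sin\theta\,\partial_\theta=(1-t^2)\partial_t$. If $g$ is homogeneous of
degree $2$, then $\partial_3g=2tg+Dg$ on $\us$, and expanding \eqref{Landau} in
$\eps$ gives
\[
U_1\cdot\nabla g=8tg+2Dg,\qquad U_2\cdot\nabla g=4(3t^2-1)g+2tDg.
\]
In particular $H_1=-tH-\frac56DH$ on $\us$, and
\[
\mathcal I=\av{4(3t^2-1)H^2+2tH\,DH+8tHH_1+2H\,DH_1}.
\]
Integration by parts in $t$ shows that $\langle Dg\rangle=2\langle tg\rangle$
for every smooth $g$ on $\us$. Taking $g=tH^2$ and $g=HH_1$, we get
\[
\av{(3t^2-1)H^2}=2\av{tH\,DH},\qquad\av{H\,DH_1}=\av{(2tH-DH)H_1}.
\]
Hence
\[
\mathcal I=\av{10tH\,DH+(12tH-2DH)H_1}
=\av{2tH\,DH-12t^2H^2+\tfrac53(DH)^2}.
\]

For $m=1$ we have $H=x_1t$ and $DH=x_1(1-2t^2)$. By \eqref{moments},
\[
\mathcal I=\av{x_1^2\big(\tfrac53-\tfrac{14}3t^2-\tfrac{28}3t^4\big)}
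=\frac59-\frac{14}{45}-\frac4{15}=-\frac1{45}.
\]
For $m=2$ we have $H=x_1x_2$ and $DH=-2tH$, so that
\[
\mathcal I=\Big(-4-12+\frac{20}3\Big)\av{x_1^2x_2^2x_3^2}=-\frac4{45}.
\]
Inserting these values in \eqref{muI} gives \eqref{mu}. This completes the
proof of Proposition \ref{spectrum}, and with it that of Theorem \ref{main}.
\qed

\end{document}
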